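\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IC}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\s}{{\sigma}}
\newcommand{\ts}{{\tilde\sigma}}
\newcommand{\vp}{{\varphi}}
\newcommand{\ep}{{\epsilon}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[Normal crossings hypersurfaces]{Normal crossings hypersurfaces and Galois conjugation}
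\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar asked which proper simple normal crossings spaces are hypersurfaces in complex manifolds. We show that there is no algebraic criterion, in any dimension at least two, even for projective varieties. (1) We construct a family $X_q$, $q\in\IC^*$, defined over $\IQ$, such that every $X_q$ is a hypersurface in a smooth formal scheme, while $X_q$ is a hypersurface in a complex manifold if and only if $|q|=1$. For a surface over a number field, the answer can therefore depend on the embedding of the field in $\IC$. (2) In a second family, the parameters for which the answer is positive form a meagre set of full measure. So there is no semialgebraic criterion either.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
A variety with simple normal crossings is, near each of its points, a hypersurface in a manifold. The theme of this article is that the existence of a single such manifold, containing the whole variety, is a transcendental matter. We reduce it, for a class of projective surfaces, to a problem about normal forms in a neighbourhood of a curve, and we solve that problem completely for an explicit family.

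\begin{example}\label{ex:conic}
Let $X=X_1\cup X_2$ be the union of two projective planes, where a smooth conic of $X_1$ is identified with a line of $X_2$. If $X$ lay in a smooth threefold, the normal bundle of $X_1$ would restrict on the double curve to the normal bundle of that curve in $X_2$, which has degree $1$. But every line bundle on a plane has even degree on a conic.
\end{example}

Koll\'ar met this difficulty in constructing singularities with prescribed exceptional divisor. He points out in \cite[\S2]{Ko} that conditions on normal bundles do not suffice, by examples of Fujita \cite{Fu1,Fu2}, and that no necessary and sufficient conditions are known. He asks the following.

\begin{question}[{\cite[Question 68]{Ko}}]\label{qu:main}
Which proper complex simple normal crossings spaces can be realized as hypersurfaces in a complex manifold?
\end{question}

\begin{definitions}\label{def:emb}
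A reduced complex variety $X$ of pure dimension $n$ has \emph{simple normal crossings} (is \emph{snc}) if its irreducible components are smooth and it is locally analytically isomorphic to a union of coordinate hyperplanes in $\IC^{n+1}$. We call $X$
\begin{enumerate}
\item \emph{analytically embeddable} if it is a closed subspace of a complex manifold of dimension $n+1$ (Hausdorff, but not necessarily compact);
\item \emph{formally embeddable} if it is the reduced subscheme of a Noetherian formal $\IC$-scheme whose completed local rings at closed points are isomorphic to $\IC[[x_0,\ldots,x_n]]$.
\end{enumerate}
\end{definitions}

Every projective snc curve is analytically embeddable, by plumbing. In higher dimension, one can try to build the ambient space one infinitesimal neighbourhood at a time, and hope to answer Question \ref{qu:main} by the vanishing of the resulting obstructions. Our main theorem excludes this, together with every other algebraic answer.

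\begin{theorem}\label{thm:main}
For each $n\geq2$, there is a flat projective family $X_q$, $q\in\IC^*$, of connected snc varieties of dimension $n$, defined over $\IQ$, such that
\begin{enumerate}
\item every $X_q$ is formally embeddable;
\item $X_q$ is analytically embeddable if and only if $|q|=1$.
\end{enumerate}
\end{theorem}

For $n=2$, $X_q$ has six rational components. The double curve is anticanonical on each of them and the dual complex is a sphere, as in a degeneration of K3 surfaces of type III.

\begin{corollary}\label{cor:galois}
\begin{enumerate}
\item There is a projective snc surface over $\IQ$ which is formally but not analytically embeddable.
\item There is a projective snc surface over a quartic number field $K$ which is analytically embeddable for two of the four embeddings $K\hookrightarrow\IC$, and not for the other two.
\end{enumerate}
\end{corollary}

\begin{proof}
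For (1), take $q=2$. For (2), let $q$ be a root of $q^4-q^3-q^2-q+1$. Then $q+q^{-1}=(1\pm\sqrt{13})/2$. So the polynomial is irreducible, and exactly two of its roots have absolute value $1$.
\end{proof}

A condition phrased in terms of line bundles, coherent cohomology, obstruction classes or infinitesimal thickenings of $X$ is unchanged when a field automorphism of $\IC$ is applied to the equations of $X$. By Corollary \ref{cor:galois}(2), no condition with this invariance characterizes analytic embeddability. This is the precise sense in which Question \ref{qu:main} has no algebraic answer.

\subsection{Smooth double curves}
The condition $|q|=1$ is real algebraic, so one might still hope for a criterion that involves inequalities or complex conjugation. This fails too, even without triple points.

\begin{theorem}\label{thm:baire}
There is a flat projective family of snc surfaces, parametrized by an elliptic curve $T$, each with three components and smooth double locus, such that the analytically embeddable members correspond to a meagre subset of $T$ of full Lebesgue measure.
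\end{theorem}

In particular, neither this subset nor its complement is a countable union of semialgebraic sets.

\begin{remark}
Koll\'ar also asks which projective snc varieties are hypersurfaces in smooth projective varieties. That property is invariant under automorphisms of $\IC$, and we do not classify the varieties that have it. By its invariance, none of the four surfaces in Corollary \ref{cor:galois}(2) has it.
\end{remark}

\subsection{Neighbourhoods of curves}
We take two surfaces containing the same curve $D$, and join them by a $\IP^1$-bundle over $D$. In any ambient threefold, the fibres of this bundle move. They then identify the neighbourhoods of $D$ in the two surfaces (Section \ref{sec:connect}). For Theorem \ref{thm:main}, $D$ is an anticanonical cycle of rational curves whose normal bundle has monodromy $q^{\pm1}$, and the problem becomes whether an involution of $D$ extends to a neighbourhood (Section \ref{sec:cycle}). For Theorem \ref{thm:baire}, $D$ is elliptic (Section \ref{sec:elliptic}).

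We use several ideas from earlier work on such neighbourhoods. Arnold \cite{Ar} linearized the neighbourhood of an elliptic curve under a Diophantine condition. Filip and Tosatti \cite{FT} found nonlinearizable embeddings of elliptic curves in rational surfaces, and with them the first failure of the formal principle for curves in projective surfaces. Theorem \ref{thm:baire} transfers these two phenomena to Question \ref{qu:main}.

For cycles, pseudoconcavity when $|q|\neq1$ is due to Ueda \cite{Ue} and Koike \cite[Thm.\,1.6]{K1}. Koike \cite[Thm.\,1.1]{K2} proved an analogue of Arnold's theorem when $|q|=1$ and the argument of $q$ is Diophantine. To reach every point of the unit circle, we use the symplectic form on the complement of $D$, in the manner of action-angle coordinates, and no small divisors appear. One step (Lemma \ref{lem:normal}) contains the flatness of $\cO(D)$ near $D$. For recent work on this property, see \cite{CFSTZ,Sing}. We claim no priority for flatness itself, and we prove directly the normalized version that we need.

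\section{Connecting Lemma}\label{sec:connect}

\begin{lemma}\label{lem:fib}
Let $W$ be a compact reduced subspace of a complex manifold $Y$, and let $\pi:W\to V$ be a locally trivial $\IP^k$-bundle whose fibres have trivial normal bundle in $Y$. Then $V$ is a closed subspace of a manifold $\cV$ of dimension $\dim Y-k$, and $\pi$ extends to a proper submersion from a neighbourhood of $W$ onto $\cV$.
\end{lemma}

\begin{proof}
The normal bundle $N$ of a fibre satisfies $H^1(N)=0$. By Kodaira's theorem \cite{Kod}, the Douady space of $Y$ is smooth at the corresponding point, with tangent space $H^0(N)$. Let $\cV$ be a smooth neighbourhood of these points, with universal family $\cU\to\cV$ and classifying map $c:V\to\cV$. Since $H^0(N)\otimes\cO\to N$ is an isomorphism, the evaluation map $\cU\to Y$ is a local biholomorphism over $c(V)$. It is injective on the compact set $\cU|_{c(V)}$, so it is an open embedding after we shrink $\cV$. The inclusion $W\subset\cU$ is the base change of $c$ by a surjective submersion. Therefore $c$ is a closed embedding.
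\end{proof}

Suppose that an snc variety is a hypersurface in a manifold. At a singular point, its Zariski tangent space is the tangent space of the manifold, so its components are transverse. The normal bundle of a component $X_i$ therefore restricts on $X_i\cap X_j$ to the normal bundle of $X_i\cap X_j$ in $X_j$.

\begin{corollary}\label{cor:product}
Let $X$ be a connected singular projective snc variety. Then $X\times\IP^k$ is analytically embeddable if and only if $X$ is.
\end{corollary}

\begin{proof}
Suppose that $X\times\IP^k$ is a hypersurface in $Y$. Every component $X_i$ meets another one. So the normal bundle of $X_i\times\IP^k$ has degree $0$ on some fibre $\IP^k$, and hence on all. The normal bundle of a fibre in $Y$ is then an extension of trivial bundles on $\IP^k$, and is trivial. Apply Lemma \ref{lem:fib}. The converse is clear.
\end{proof}

\subsection{Joining two surfaces}\label{subsec:join}
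Let $D$ be a connected projective snc curve with components $D_j$. Let $i_\pm:D\hookrightarrow Z_\pm$ be embeddings in two smooth projective surfaces. Fix line bundles $H_\pm$ on $Z_\pm$, an ample line bundle $M$ on $D$, and isomorphisms $i_\pm^*H_\pm\cong M$. We assume that the self-intersection numbers satisfy
\begin{equation}\label{eq:self}
i_+(D_j)^2=i_-(D_j)^2,\quad\text{for all }j.
\end{equation}
Regard $Z_\pm$ as zero sections, and consider the snc divisors
\begin{align*}
X_+&=Z_+\cup\Tot(M)\subset\Tot(H_+),\\
X_-&=Z_-\cup\Tot(M^{-1})\subset\Tot(H_-^{-1}).
\end{align*}
Glue $X_+\setminus Z_+$ to $X_-\setminus Z_-$ by inversion in the fibres. We get a proper snc surface
\begin{equation}\label{eq:X}
X=Z_+\cup R\cup Z_-\,.
\end{equation}
Here $\pi:R\to D$ is a $\IP^1$-bundle, which meets $Z_\pm$ in disjoint sections $D^\pm$ whose normal bundles in $R$ are $M^{\pm1}$.

\begin{remark}\label{rem:proj}
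Suppose that there are ample line bundles $A_\pm$ on $Z_\pm$ with $i_+^*A_+\cong i_-^*A_-\otimes M$. Then $X$ is projective. Indeed, $\pi^*i_+^*A_+\otimes\cO_R(D^-)$ restricts to $i_\pm^*A_\pm$ on $D^\pm$. On each component of $R$ it has positive degree on the fibres and on both sections, so it is ample. It glues with $A_\pm$ to an ample line bundle on $X$. The construction and this argument apply equally to families.
\end{remark}

\begin{lemma}[Connecting Lemma]\label{lem:connect}
Let $X$ be the surface \eqref{eq:X}.
\begin{enumerate}
\item If $X$ is analytically embeddable, then there is a biholomorphism $g$ between neighbourhoods of $i_+(D)$ and $i_-(D)$ such that $g\circ i_+=i_-$.
\item If there is such a $g$ and, moreover, $g^*H_-\cong H_+$ near $i_+(D)$, then $X$ is analytically embeddable.
\item If there is an isomorphism $g$ between the formal completions of $Z_\pm$ along $D$, with $g\circ i_+=i_-$ and $g^*H_-\cong H_+$, then $X$ is formally embeddable.
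\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $X\subset Y$ be an embedding in a smooth threefold. Let $N_j$ be the normal bundle of $R_j=\pi^{-1}(D_j)$, and let $f$ be a fibre of $R_j$. By \eqref{eq:self}, $N_j$ has the same degree on the two sections $D^\pm\cap R_j$. Their difference is numerically equivalent to $(\deg M|_{D_j})f$, so $N_j\cdot f=0$. Hence every fibre of $R$ has trivial normal bundle in $Y$.

By Lemma \ref{lem:fib}, $\pi$ extends to a submersion onto a smooth surface $\cV\supset D$. The surface $Z_\pm$ is transverse to the fibres of $R$ and meets each of them once. So the submersion maps a neighbourhood of $D^\pm$ in $Z_\pm$ biholomorphically onto a neighbourhood of $D$ in $\cV$. These two maps give $g$.

(2) Multiplying the isomorphism $g^*H_-\cong H_+$ by a constant, we can assume that it induces the identity of $M$. Let $U\subset Z_+$ be an open neighbourhood of $D$, relatively compact in the set where this isomorphism is defined. Let $Y_0\to U$ be the $\IP^1$-bundle obtained from $\Tot(H_+|_U)$ by adding a section at infinity. Choose Hermitian metrics, and let $Y_+\subset\Tot(H_+)$ and $Y_-\subset\Tot(H_-^{-1})$ be the open disc bundles of radius $\ep$. For small $\ep$, the sets $Y_+|_U$ and $Y_-|_{g(U)}$ are identified with disjoint neighbourhoods of the two sections of $Y_0$. Glue $Y_+$, $Y_0$, $Y_-$ accordingly.

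If a sequence in $Y_+|_U$ converges both in $Y_+$ and in $Y_0$, then its limit in $Y_+$ lies over $U$. The graph of the identification is therefore closed. The same holds for $Y_-$. So we get a Hausdorff complex threefold, and it contains $X$.

(3) Normalize the isomorphism as in (2). Complete $\Tot(H_+)$ along $X_+$, and $\Tot(H_-^{-1})$ along $X_-$. Together with inversion in the fibres, the given isomorphisms identify the open formal subschemes supported on $X_+\setminus Z_+$ and $X_-\setminus Z_-$. Glue along these.
\end{proof}

\section{Cycles of rational curves}\label{sec:cycle}
In this section we prove Theorem \ref{thm:main}.

\subsection{The family}\label{subsec:family}
Let $(x,y)$ be affine coordinates on $\IP^1\times\IP^1$. Define $z_j$, $j\in\IZ$, by
$$
z_0=x,\qquad z_1=y,\qquad z_{j+2}=1/z_j.
$$
The four sides of the toric boundary are the lines $(z_{j+1}=0)$, and $z_j$ is a coordinate on the $j$th side. Given $q\in\IC^*$, set $q_j=q$ if $4$ divides $j$, and $q_j=1$ otherwise. For each of the four sides, blow up the point $z_j=1$, and then the point $z_j=1/q_j$ of the strict transform of that side. Let $Z=Z_q$ denote the resulting surface. The $Z_q$ form a smooth projective family defined over $\IQ$.

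The strict transforms $D_j=D_{j+4}$ of the sides form a cycle $D$, which does not depend on $q$. Let $H$ be the pull-back of $\cO(1,1)$ to $Z$, and let $M=H|_D$. The map $(x,y)\mapsto(-x,-y)$ induces an involution $\s$ of $D$. It acts by $z_j\mapsto-z_j$ on $D_j$, and $\s^*M\cong M$. We define $X_q$ by \eqref{eq:X}, taking
$$
Z_\pm=Z_q,\qquad H_\pm=H,\qquad i_+=\text{the inclusion},\qquad i_-=i_+\circ\s.
$$

This is a flat family over $\IQ$. To see that it is projective, let $L$ be any line bundle on $D$. Then $\s$ takes $\s^*L\otimes L^{-1}$ to its inverse, but acts trivially on $\Pic^0(D)=H^1(D,\IC^*)$. Hence $\s^*L^2\cong L^2$. So Remark \ref{rem:proj} applies, with $A_-$ the square of a relatively ample line bundle and $A_+=A_-\otimes H$.

We will need explicit coordinates. A function \emph{along} a subset of $D$ means a germ, along that subset, of a holomorphic function on $Z$. Set
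$$
p_j(z)=(1-z)(1-q_jz),\qquad p_j^*(z)=(1-z)(1-z/q_j),
$$
so that $p_j(z)=q_jz^2p_j^*(1/z)$. Let $D_j^\circ$ be $D_j$ with the two nodes removed. Then $(z_j,w_j)$ are coordinates along $D_j^\circ$, where
$$
w_j=z_jz_{j+1}/p_j(z_j).
$$
Let $V_j$ be the union of $D_{j-1}^\circ$, $D_j^\circ$ and the node $(z_j=z_{j+1}=0)$ between them. Along $V_j$ we have coordinates $(\xi_j,\eta_j)$ and an equation $u_j$ of $D$, given by
$$
\xi_j=\frac{z_j}{p_{j-1}^*(z_{j+1})},\qquad
\eta_j=\frac{z_{j+1}}{p_j(z_j)},\qquad u_j=\xi_j\eta_j .
$$
Along $D_j^\circ$, these functions are related by
\begin{equation}\label{eq:trans}
\begin{aligned}
z_{j+1}&=\frac{w_j\,p_j(z_j)}{z_j},&\qquad \xi_{j+1}&=q_jz_jw_j,\\
u_j&=\frac{w_j}{p_{j-1}^*(z_{j+1})},& u_{j+1}&=\frac{q_jw_j}{p_{j+1}(z_{j+1})}.
\end{aligned}
\end{equation}
In particular, $u_{j+1}/u_j=q_j$ on $D_j^\circ$. So $N=\cO_D(D)$ is flat, with monodromy $q^{\pm1}$. Finally, the form
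$$
\Omega=d\log z_j\wedge d\log z_{j+1}=d\log z_j\wedge d\log w_j
$$
is independent of $j$, and generates $\Omega^2_Z(\log D)$ near $D$.

\subsection{Off the unit circle}

\begin{lemma}\label{lem:formal}
If $q$ is not a root of unity, then $\s$ extends to an automorphism $\ts$ of the formal completion of $Z$ along $D$, such that $\ts^*H\cong H$.
\end{lemma}

\begin{proof}
For $k\geq1$, we have $H^0(D,N^{-k})=0$ and $\chi(N^{-k})=0$, so that $H^1(D,N^{-k})=0$. By \eqref{eq:trans}, the forms $d\log u_j$ define a nowhere vanishing section $\theta$ of $\Omega^1_Z(\log D)|_D$, and the $d\log\xi_j$ trivialize the quotient by $\theta$. Therefore
$$
H^1\bigl(D,\Omega^1_Z(\log D)\otimes N^{-k}\bigr)=0,\qquad k\geq1,
$$
and $\theta$ lifts successively to all the thickenings $kD$.

The equation $\iota_v\Omega=\theta$ defines compatible derivations $v$ of the $\cO_{kD}$, which restrict to $z_j\partial/\partial z_j$ on $D_j$. The exponentials $\exp(\pi i\,v)$ are compatible automorphisms of the compact complex spaces $kD$. They extend $\s$, and they are algebraic by GAGA. This defines $\ts$. A nowhere vanishing section of $\ts^*H\otimes H^{-1}$ on $D$ lifts successively to all $kD$, again because $H^1(D,N^{-k})=0$.
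\end{proof}

\begin{lemma}\label{lem:off}
If $|q|\neq1$, then $\s$ does not extend to a biholomorphism between neighbourhoods of $D$ in $Z$.
\end{lemma}

\begin{proof}
We first show that $Z\setminus D$ has an exhaustion function which is strictly plurisubharmonic outside a compact set. This is the construction of Ueda and Koike \cite{Ue,K1}, which is explicit in our coordinates. Set $l=\log|q|\neq0$, $\lambda_j=\log|u_j|$, $\mu_j=\log|\xi_j|$, and
$$
\Phi_j=\lambda_j^2+\tfrac l2\bigl((j-2)\lambda_j-\mu_j\bigr),\qquad j=1,2,3,4.
$$
By \eqref{eq:trans}, along $D_j^\circ$,
$$
\lambda_{j+1}\equiv\lambda_j+\log|q_j|,\qquad
\mu_{j+1}\equiv\mu_j+\lambda_j+\log|q_j|,
$$
modulo real parts of holomorphic functions that vanish on $D$. These substitutions turn $\Phi_{j+1}$ into $\Phi_j$ for $j=1,2,3$, and $\Phi_1$ into $\Phi_4$. Patch the $\Phi_j$ to a function $\Phi$ by a smooth partition of unity on a neighbourhood of $D$. Near any compact subset of $V_j$, the difference $\Phi-\Phi_j$ is $O(|u_j\lambda_j|)$, and so are its first and second derivatives with respect to logarithmic vector fields. Also $\mu_j=O(|\lambda_j|)$ there, so that $\Phi_j\sim\lambda_j^2\to\infty$ as $u_j\to0$.

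On a tangent vector with components $\alpha=d\log u_j$ and $\beta=d\log\xi_j$, the Levi form of $\Phi_j^2$ is
$$
\Phi_j|\alpha|^2+2\,\bigl|\bigl(\lambda_j+\tfrac l4(j-2)\bigr)\alpha-\tfrac l4\beta\bigr|^2.
$$
Its determinant is $l^2\Phi_j/8$ and its trace is $O(\lambda_j^2)$. So its eigenvalues are bounded below by a positive constant. The Levi form of $\Phi^2$ differs from it by $O(|u_j\lambda_j^3|)$. Hence $\Phi^2$ is strictly plurisubharmonic near $D$, as required.

By Grauert's theorem \cite{Gr}, there is a proper holomorphic map from $Z\setminus D$ onto a normal Stein surface $S$, which is an isomorphism outside a finite subset of $S$. Embed $S$ in some $\IC^m$. Suppose that $\s$ has an extension $\ts$. It induces a biholomorphism between two connected open subsets of $S$ with compact complements. Every holomorphic function on such a subset extends to $S$, by the Hartogs theorem for normal Stein spaces \cite{MP}. Applying this to the coordinates of $\ts^{\pm1}$, and using the identity theorem, we get an automorphism of $S$. Thus $\ts$ extends to a bimeromorphic self-map of $Z$ which, like its inverse, is biholomorphic near $D$.

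The second exceptional curve over the point $z_1=1$ of $D_1$ meets $D$ only at that point, and transversely. Its transform by $\ts$ is a compact curve that meets $D$ only at the point $z_1=-1$ of $D_1$, and transversely. Let $C$ be its image in $\IP^1\times\IP^1$. Then $C$ misses the four corners. Apart from one simple intersection at $z_1=-1$, it meets the $j$th side only where $z_j=1$ or $z_j=1/q_j$.

Let $\sum c_{rs}x^ry^s$ be an equation of $C$, of bidegree $(a,b)$. Multiply together the coordinates $z_j$ of all intersection points of $C$ with the four sides, with multiplicities. The result is
$$
(-1)^{2a+2b}\,\frac{c_{00}}{c_{a0}}\cdot\frac{c_{a0}}{c_{ab}}\cdot
\frac{c_{ab}}{c_{0b}}\cdot\frac{c_{0b}}{c_{00}}=1.
$$
Hence $-q^{-k}=1$ for some integer $k\geq0$. This is impossible, since $|q|\neq1$.
\end{proof}

\subsection{A normal form on the unit circle}
Let $K_j\subset V_j$ be the subset where $|z_j|<2$ and $|z_{j+1}|<2$. The $K_j$ cover $D$, and overlap only in the annuli
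$$
\Gamma_j=K_j\cap K_{j+1}=\{1/2<|z_j|<2\}\subset D_j.
$$
We write $\langle f\rangle$ for the constant term of a Laurent series $f$.

Consider a function $t$ along $K_j$ of the form $t=u_j(1+O(u_j))$, and a small number $\tau\neq0$. By \eqref{eq:trans}, the curve $(t=\tau)$ is given near the unit circles of $D_j$ and $D_{j-1}$, respectively, by graphs
$$
w_j=\tau e^{\vp(z_j)},\qquad q_{j-1}w_{j-1}=\tau e^{\psi(z_{j-1})},
$$
where $\vp,\psi=O(\tau)$. The following conservation law takes the place of a Diophantine condition.

\begin{lemma}\label{lem:action}
$\langle\vp\rangle=\langle\psi\rangle$.
\end{lemma}

\begin{proof}
Fix a small $\ep>0$. For small $\tau$, the two graphs continue over the annuli $\ep\leq|z_j|\leq1$ and $\ep\leq|z_{j+1}|\leq1$, respectively (recall that $z_{j+1}=1/z_{j-1}$). So the constant terms can be computed on their inner circles. These two circles bound the part of $(t=\tau)$ that lies in the bidisc $|z_j|,|z_{j+1}|\leq\ep$.

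The function $L=\log(z_jz_{j+1}/t)$, normalized to vanish at the node, is holomorphic on this bidisc. On the two circles it equals, respectively,
$$
\vp+\log p_j(z_j)\qquad\text{and}\qquad\psi+\log p^*_{j-1}(z_{j+1}),
$$
and both logarithms have constant term $0$. On the curve $(t=\tau)$,
$$
L\,d\log z_j=L\,dL-L\,d\log z_{j+1}.
$$
The form $L\,dL$ is exact. Stokes's theorem, applied to the holomorphic form $L\,d\log z_j$ on the curve, therefore gives $2\pi i(\langle\vp\rangle-\langle\psi\rangle)=0$.
\end{proof}

\begin{lemma}\label{lem:normal}
Suppose that $|q|=1$. Then there are functions $t_j=u_j(1+O(u_j))$ along the $K_j$, with $t_{j+4}=t_j$, such that, along $\Gamma_j$,
\begin{enumerate}
\item $t_{j+1}=q_jt_j$;
\item $w_j=t_j\exp F_j(z_j,t_j)$, where $F_j$ is holomorphic, $F_j(\cdot,0)=0$, and $\langle F_j(\cdot,t)\rangle=0$ for all small $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
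Let $\cW$ be the Banach algebra of Laurent series $\sum c_mz^m$ with finite norm $\sum|c_m|2^{|m|}$. Let $\cW_{\geq0}$, $\cW_{>0}$ and $\cW_{\neq0}$ be the closed subspaces in which the exponents are restricted as indicated. If $a\in\cW_{\geq0}$ and $y\in\cW$, $\|y\|<1$, then the composite $a(y)$ belongs to $\cW$ and depends holomorphically on $(a,y)$.

Define $Q_j$, $j\in\IZ$, by $Q_0=1$ and $Q_{j+1}=q_jQ_j$. Then $|Q_j|=1$ and $Q_{j+4}=qQ_j$. Given a small $\tau\in\IC$, we look for \emph{bounded} sequences, indexed by $j\in\IZ$,
$$
\vp_j\in\cW_{\neq0},\qquad a_j\in\cW_{\geq0},\qquad b_j\in\cW_{>0},\qquad s_j\in\IC,
$$
such that
\begin{align}
\vp_j-\log p_{j-1}^*(y_j)-a_j(z)-b_j(y_j)&=0,\label{eq:E1}\\
\vp_j+s_j-\log p_{j+1}(e^{s_j}y_j)-a_{j+1}(e^{s_j}y_j)-b_{j+1}(1/z)&=0,\label{eq:E2}
\end{align}
where
\begin{equation}\label{eq:y}
y_j=Q_j\tau\,e^{\vp_j}\,p_j(z)/z.
\end{equation}
To interpret the equations, let $C_j$ denote the curve
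$$
u_j=Q_j\tau\exp\bigl(a_j(z_j)+b_j(z_{j+1})\bigr)
$$
near $K_j$. By \eqref{eq:trans}, equation \eqref{eq:E1} says that the graph $w_j=Q_j\tau e^{\vp_j(z_j)}$ lies on $C_j$. Equation \eqref{eq:E2} says that the graph $w_j=Q_j\tau e^{\vp_j(z_j)+s_j}$ lies on $C_{j+1}$.

Since $|Q_j|=1$, the left-hand sides are power series in $\tau$ and the unknowns which converge near $0$, uniformly in $j$. So they define a holomorphic map between Banach spaces of bounded sequences. At $\tau=0$, it is the linear map given by
$$
f_j=\vp_j-a_j,\qquad g_j=\vp_j+s_j-a_{j+1}(0)-b_{j+1}(1/z).
$$
This map has a bounded inverse. Indeed, the negative part of $\vp_j$ is that of $f_j$, and its positive part is that of $g_j$. Then $a_j$, $b_{j+1}$ and $s_j$ are determined, in that order. By the implicit function theorem, \eqref{eq:E1} and \eqref{eq:E2} have a unique small solution. It is holomorphic in $\tau$ and vanishes at $\tau=0$.

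Replacing $\tau$ by $q\tau$ has the same effect on the equations as replacing $j$ by $j+4$. By uniqueness,
\begin{equation}\label{eq:period}
a_{j+4}(\cdot\,;\tau)=a_j(\cdot\,;q\tau),
\end{equation}
and likewise for the other unknowns.

Now define $t_j$ along $K_j$ by the implicit equation
$$
u_j=t_j\exp\bigl(a_j(z_j;t_j/Q_j)+b_j(z_{j+1};t_j/Q_j)\bigr).
$$
Then $t_j=u_j(1+O(u_j))$, the curve $C_j$ is $(t_j=Q_j\tau)$, and $t_{j+4}=t_j$ by \eqref{eq:period}. Assertion (2) holds with $F_j(z,t)=\vp_j(z;t/Q_j)$.

Finally, apply Lemma \ref{lem:action} to the curve $C_{j+1}$. Its two ends are the graphs with exponents $\vp_{j+1}$ and $\vp_j+s_j$, so
$$
s_j=\langle\vp_j+s_j\rangle=\langle\vp_{j+1}\rangle=0.
$$
Thus $C_j$ and $C_{j+1}$ coincide near the unit circle of $D_j$, for every small $\tau$. This proves (1) near that circle, and hence along $\Gamma_j$.
\end{proof}

\begin{lemma}\label{lem:cousin}
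Suppose that $|q|=1$. Let $h_j=h_{j+4}$ be functions along the $D_j^\circ$. Then there are functions $k_j=k_{j+4}$ along the $K_j$ such that, along $\Gamma_j$, $h_j-k_j+k_{j+1}$ is a function of $t_j$ alone.
\end{lemma}

\begin{proof}
Let $\vp_j$ and $y_j$ be given by the preceding proof, as functions of $\tau$. Consider the linear equations
$$
\alpha_j(z)+\beta_j(y_j)-\alpha_{j+1}(y_j)-\beta_{j+1}(1/z)+c_j
=h_j\bigl(z,Q_j\tau e^{\vp_j}\bigr)
$$
for bounded sequences $\alpha_j,\beta_j\in\cW_{>0}$ and $c_j\in\IC$. Here $h_j$ is written in the coordinates $(z_j,w_j)$. By Cauchy's estimates on an annulus larger than $\Gamma_j$, the right-hand side is a holomorphic function of $\tau$ with values in bounded sequences in $\cW$. The operator on the left is holomorphic in $\tau$. It is invertible at $\tau=0$, where all $y_j=0$. So there is a unique solution for small $\tau$. It is holomorphic in $\tau$ and satisfies the analogue of \eqref{eq:period}. Set
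$$
k_j=\alpha_j(z_j;t_j/Q_j)+\beta_j(z_{j+1};t_j/Q_j).
$$
Then $k_{j+4}=k_j$ and $h_j-k_j+k_{j+1}=c_j(t_j/Q_j)$.
\end{proof}

\begin{lemma}\label{lem:on}
If $|q|=1$, then $\s$ extends to a holomorphic involution $\ts$ of a neighbourhood of $D$, such that $\ts^*H\cong H$ near $D$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:normal}(1), the equations $\iota_v\Omega=d\log t_j$ define a holomorphic vector field $v$ near $D$. It is tangent to $D$, and $v(t_j)=0$.

We compute $v$ along $\Gamma_j$, omitting the index $j$. Because $\langle F\rangle=0$, there is a function $G(z,t)$ with $G(\cdot,0)=0$ and $z\,\partial G/\partial z=t\,\partial F/\partial t$. Set $\zeta=ze^G$. Then
$$
\Omega=\Bigl(1+t\frac{\partial F}{\partial t}\Bigr)\,d\log z\wedge d\log t
=d\log\zeta\wedge d\log t.
$$
So $v=\zeta\,\partial/\partial\zeta$ in the coordinates $(\zeta,t)$. In particular, $v$ restricts to $z_j\partial/\partial z_j$ on $D_j$.

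Since $D$ is compact and invariant, the flow $\exp(isv)$, $0\leq s\leq2\pi$, is defined on a connected neighbourhood of $D$. At $s=2\pi$ it is the identity near the unit circles, and hence everywhere. Thus $\ts=\exp(\pi i\,v)$ is an involution of a neighbourhood of $D$. It extends $\s$ and preserves every $t_j$.

Along $D_j^\circ$, write $\ts^*z_j=-z_je^{h_j}$, where $h_j$ vanishes on $D$. Since $\ts$ is an involution, $\ts^*h_j=-h_j$. Choose $k_j$ by Lemma \ref{lem:cousin}, and set $k_j'=(k_j-\ts^*k_j)/2$. Functions of $t_j$ are $\ts$-invariant, so
$$
h_j=k_j'-k_{j+1}'\quad\text{along }\Gamma_j.
$$
The monomials $1,x,xy,y$ give frames $e_j=e_{j+4}$ of $H$ along the $K_j$, with $e_{j+1}=z_je_j$. Therefore the local isomorphisms
$$
\ts^*e_j\longmapsto(-1)^j\exp(-k_j')\,e_j
$$
agree on the overlaps, and define an isomorphism $\ts^*H\to H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
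First let $n=2$, and let $X_q$ be as in \S\ref{subsec:family}. A map $g$ as in the Connecting Lemma \ref{lem:connect} is then the same thing as an extension of $\s$.

If $|q|\neq1$, then $X_q$ is formally embeddable, by Lemmas \ref{lem:formal} and \ref{lem:connect}(3). It is not analytically embeddable, by Lemmas \ref{lem:off} and \ref{lem:connect}(1).

If $|q|=1$, then $X_q$ is analytically embeddable, by Lemmas \ref{lem:on} and \ref{lem:connect}(2). The involution $\ts$ and the isomorphism $\ts^*H\cong H$ are algebraic on every thickening $kD$, by GAGA. So $X_q$ is also formally embeddable.

For $n>2$, take $X_q\times\IP^{n-2}$. Formal embeddability passes to the product, and Corollary \ref{cor:product} gives (2).
\end{proof}

\section{Elliptic curves}\label{sec:elliptic}
Let $D\subset\IP^2$ be a smooth cubic without complex multiplication, with a flex as origin. Fix points $p_1,\ldots,p_8\in D$ that are linearly independent over $\IZ$. Blow up these eight points, and then a variable point $p$ of the strict transform of $D$. We get a smooth projective family of surfaces $S_p$, parametrized by $T=D$. Each $S_p$ contains $D$ as an anticanonical curve. Its normal bundle $N_p$ has degree $0$, and $p\mapsto N_p$ is an isomorphism $T\to\Pic^0(D)$.

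We apply \S\ref{subsec:join} with $M=\cO_D(1)$. Take $Z_+=S_p$, with $H_+$ the pull-back of $\cO_{\IP^2}(1)$. Let $r:Z_-\to D$ be the ruled surface that completes $\Tot(N_p)$, let $i_-$ be the zero section, and let $H_-=r^*M$. Denote the resulting surface by $X'_p$.

The family $X_p'$ is projective, by Remark \ref{rem:proj}. Indeed, we can take $A_+$ relatively ample and of degree $>3$ on $D$, and take for $A_-$ the twist of $r^*(A_+|_D\otimes M^{-1})$ by the section at infinity.

We call $N\in\Pic^0(D)$ \emph{Diophantine} if there are $c,m>0$ such that $\operatorname{dist}(N^k,\cO_D)\geq ck^{-m}$ for all $k\geq1$. Almost every $N$ is Diophantine. Arnold's theorem \cite{Ar} states that an elliptic curve in a smooth surface, with Diophantine normal bundle $N$, has a neighbourhood biholomorphic to a neighbourhood of the zero section of $N$, by a map which is the identity on the curve. We also need its standard linear counterpart (cf.\ \cite{KU}).

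\begin{lemma}\label{lem:linear}
Let $N$ be Diophantine. A line bundle $L$ on a neighbourhood of the zero section $D\subset\Tot(N)$ which is trivial on $D$ is trivial on a smaller neighbourhood.
\end{lemma}

\begin{proof}
Write $D=\IC/\Lambda$, with coordinate $z$, and let $\zeta$ be a unitary flat fibre coordinate. We can assume that $L$ is defined on $U=\{|\zeta|<2\rho\}$. Since $U$ retracts to $D$, the exponential sequence shows that $L$ comes from a class in $H^1(U,\cO)$ whose restriction to $D$ is zero. Cover $U$ by the inverse images of discs in $D$. Using a partition of unity on $D$, we can represent the class by a form $a\,d\bar z$, where $a$ is smooth and is holomorphic in $\zeta$.

Write $a=\sum a_k(z)\zeta^k$. Then $a_k$ is a smooth section of $N^{-k}$, and $|a_k|\leq C\rho^{-k}$. On sections of $N^{-k}$, the operator $\partial/\partial\bar z$ is diagonal in the Fourier basis. For $k\geq1$, its eigenvalues have absolute value at least $c'k^{-m}$. So $a_k=\partial f_k/\partial\bar z$, where $\|f_k\|_{L^2}\leq C'k^m\rho^{-k}$. For $k=0$, the equation is solvable because the class vanishes on $D$. The series $f=\sum f_k\zeta^k$ converges locally in $L^2$ on $\{|\zeta|<\rho\}$, and $\bar\partial f=a\,d\bar z$. By ellipticity, $f$ is smooth. So the class vanishes on this neighbourhood.
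\end{proof}

The next lemma is a version of the nonlinearizability found by Filip and Tosatti \cite{FT}. We give a proof of the statement that we use.

\begin{lemma}\label{lem:meagre}
Let $T'\subset T$ be the set of $p$ such that some holomorphic $1$-form on a neighbourhood of $D$ in $S_p$ pulls back to $dz$ on $D$. Then $T'$ is meagre.
\end{lemma}

\begin{proof}
On the total space of the family $S_p$, fix a Hermitian metric and a fundamental system of open neighbourhoods $U_m$ of $D\times T$. Let $T_m$ be the set of $p$ for which such a form exists on $U_m\cap S_p$, with norm at most $m$. Then $T'=\bigcup T_m$. Each $T_m$ is closed, by Montel's theorem in local product charts. The $p$ for which $N_p$ is torsion are dense, so it is enough to show that none of them belongs to $T'$.

Suppose that $N_p$ has finite order $e$. We have $H^1(S_p,\cO)=0$, and $N_p^k$ has no cohomology for $0<k<e$. It follows by induction that $h^0(\cO(kD))=1$ and $h^1(\cO(kD))=0$ for $0\leq k<e$. Hence $|eD|$ is a pencil without base points. Since $D$ is anticanonical, the pencil defines a relatively minimal genus one fibration $f:S_p\to\IP^1$.

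We claim that all fibres are irreducible. Otherwise, there is a curve $C$ disjoint from $D$ with $C^2<0$. Write its class as $dH_+-\sum_{i=1}^9m_iE_i$, where the $E_i$ are the total transforms of the exceptional curves. The class $C-m_9D$ restricts to a torsion line bundle on $D$. So $\sum_{i\leq8}(m_i-m_9)p_i$ is torsion, and all $m_i=m_9$. Since $C\cdot D=0$, we get $C\sim m_9D$, which contradicts $C^2<0$.

The Euler characteristic of $S_p$ is $12$, so some fibre is supported on a nodal or cuspidal curve. There, the $j$-function of the fibration takes the value $\infty$ or $0$. At the fibre $eD$, its value is the $j$-invariant of a curve isogenous to $D$, which is neither $\infty$ nor $0$. So $j$ is not constant, and a general fibre $F$ has nonzero Kodaira--Spencer class.

The conormal sequence of $F$ therefore does not split. Hence every holomorphic $1$-form near $F$ pulls back to zero on $F$. Thus any holomorphic $1$-form $\omega$ near $D$ satisfies $\omega\wedge df=0$. Locally along $D$ we can write $f=y^e$, where $y$ is an equation of $D$. Then $\omega\wedge dy=0$, so $\omega$ pulls back to zero on $D$.
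\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:baire}]
Suppose that $N_p$ is Diophantine. Arnold's theorem gives a biholomorphism $g$ between neighbourhoods of $D$ in $Z_+$ and $Z_-$, with $g\circ i_+=i_-$. By Lemma \ref{lem:linear}, $g^*H_-\cong H_+$ near $D$. So $X'_p$ is analytically embeddable, by Lemma \ref{lem:connect}(2). This covers almost every $p$.

Conversely, suppose that $X_p'$ is analytically embeddable. Lemma \ref{lem:connect}(1) provides a biholomorphism $g$, and the form $g^*r^*dz$ shows that $p\in T'$. By Lemma \ref{lem:meagre}, such $p$ form a meagre set.
\end{proof}

\end{document}
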